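# Quantum Minkowski spaces without spinors: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known classifications of quantum Minkowski spaces start from a deformation of the spinor group $SL(2,\mathbb C)$. We remove this hypothesis. We classify, up to isomorphism, all Hopf $*$-algebras with the representation theory of $SO_0(1,3)$, and all graded quantum Minkowski spaces covariant under them. Three families admit no spinors and are missing from the earlier lists. Every space in the classification is a noetherian, Koszul, Artin–Schelter regular domain. We also obtain quantum Poincaré groups outside the Podleś–Woronowicz classification.

## 1. Results

### Previous work

Woronowicz and Zakrzewski [WZ] classified the quantum deformations of $SL(2,\mathbb C)$. De Azcárraga and Rodenas [AR] derived Minkowski algebras for these groups from a reflection equation, together with a metric and a central length. They treat the Jordanian case and the standard case with $q$ real or imaginary, leaving aside the extra groups at $q=-1$. Zakrzewski [Z] showed that classical size requires $q^2\in\mathbb R$ or $|q|=1$, and described the spaces with $|q|=1$. Podleś and Woronowicz [PW] classified, in almost all cases, the quantum Poincaré groups built on the groups of [WZ].

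All these results assume a two-dimensional spinor representation, although Minkowski space involves only the vector representation. Copeland and Edie-Michell [CE] classified pivotal categories with the fusion rules of $SO(4)$. Quantum groups and their spaces require in addition a fibre functor and a real structure, and these are what we classify. We assume no spinors, $R$-matrix, reflection equation or pivotal structure.

### Definitions

A **quantum Lorentz group** is a cosemisimple Hopf $*$-algebra $\mathcal H$ whose simple comodules are labelled $V_{m,n}$ ($m,n\ge0$, $m+n$ even) so that:

1. tensor products obey the classical Clebsch–Gordan rule in each index;
2. $\overline{V_{m,n}}\cong V_{n,m}$;
3. $V=V_{1,1}$ has dimension 4, and its matrix $u$ has self-adjoint entries in some basis.

Isomorphisms preserve the labels. The only other possible labelling exchanges $m$ and $n$.

A **quantum Minkowski space** over $\mathcal H$ is a graded comodule algebra $\mathcal M$, generated by $\mathcal M_1=V$, with $\dim\mathcal M_n=\binom{n+3}{3}$.

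Call $\mathcal H$ **spinorial** if it is generated by the coefficients of $U\otimes\bar U$, where $U$ is the spinor comodule of a group of [WZ]. Every group of [WZ] whose parameter is $\pm1$ or not a root of unity gives a quantum Lorentz group in this way [PW, §2]. Thus our setting includes all the spaces of [AR]. Cosemisimplicity excludes the other roots of unity, which [WZ] and [Z] allow.

We identify elements of $V\otimes V$ with matrices, so $(a\otimes b)g=agb^t$, and we abbreviate $v\otimes w$ to $vw$. A real structure $*$ on $V$ extends by $(vw)^*=w^*v^*$. For an operator $a$, put $\bar a=*a*$. Given a subalgebra $B\subset\operatorname{End}V$ and a nondegenerate tensor $g=g^*$, put
$$h=g^{-1},\qquad Q=gh^t,\qquad L=\{a\in B:\operatorname{tr}(aQ)=0\},$$
$$R_+=(L\otimes1)g,\qquad R_-=R_+^*=(1\otimes\bar L)g.$$
For the pairs $(B,g)$ below we will show that
$$V\otimes V=\mathbb Cg\oplus R_+\oplus R_-\oplus(L\otimes\bar L)g.\tag{1}$$
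Let $\mathcal U(B,g)$ be the universal algebra generated by the entries of a matrix $u$ for which $g$, the form $h$, and the four projections of (1) are intertwiners. It is a Hopf $*$-algebra, with $u_{ij}^*=u_{ij}$ in a hermitian basis, because $*$ permutes the summands of (1).

### The list

**Matrix type.** Here $V=\mathbb C^2\otimes\overline{\mathbb C^2}$ and $B=M_2\otimes1$. The basis is
$$\alpha=e_1\bar e_1,\quad\beta=e_1\bar e_2,\quad\gamma=e_2\bar e_1,\quad\delta=e_2\bar e_2,$$
with $\alpha^*=\alpha$, $\beta^*=\gamma$, $\delta^*=\delta$. The classical metric is $\eta=\alpha\delta+\delta\alpha-\beta\gamma-\gamma\beta$.

| Type | $g$ | Parameters |
|---|---|---|
| $\mathsf D(\tau,\kappa)$ | $\tau\alpha\delta+\bar\tau\delta\alpha-\beta\gamma-\kappa\gamma\beta$ | $\tau\in\mathbb C^\times$, $\kappa\in\mathbb R^\times$; $\tau/(\kappa\bar\tau)$ is $1$ or not a root of unity |
| $\mathsf E(\tau,\kappa,r)$ | $\tau(\alpha\delta+\delta\alpha)-\beta\gamma-\kappa\gamma\beta+r\alpha\alpha$ | $\tau,r\in\{\pm1\}$, $\kappa\in\mathbb R\setminus\{0,-1\}$ |
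| $\mathsf J(r)$ | $\eta+\frac12(\beta\alpha-\alpha\beta+\alpha\gamma-\gamma\alpha)+r\alpha\alpha$ | $r\in\mathbb R$ |
| $\mathsf J'$ | $\eta-\alpha\beta-\gamma\alpha$ | none |
| $\mathsf C(s)$ | $\alpha\alpha+\beta\beta+\gamma\gamma+s\,\delta\delta$ | $s\in\mathbb R\setminus\{0,1\}$ |

**Hadamard type** $\mathsf H_j(t)$, $t\in\mathbb R^\times$. Here $V$ has basis $a,b,c,d$, the algebra $B$ consists of the operators diagonal in the basis $a\pm b$, $c\pm d$, and
$$g=aa+t\,cc-bd-db.$$
For $j=0,1,2$, the real structure sends $(a,b,c,d)$ to $(a,b,c,d)$, $(a,b,-c,d)$, $(-a,b,-c,d)$ respectively. For $j=3$ we require $t>0$, $t\ne1$, and set $a^*=\sqrt t\,c$, $b^*=\sqrt t\,d$.

**Theorem 1.** The quantum Lorentz groups are exactly the $\mathcal U(B,g)$ in this list. The only isomorphisms between different entries are $\mathsf D(\tau,\kappa)\cong\mathsf D(\bar\tau/\kappa,1/\kappa)$.

**Theorem 2.** A quantum Minkowski space exists over every entry except $\mathsf D(\tau,\kappa)$ with $|\kappa|\ne1$ and $\tau^2\notin\mathbb R$, over which there is none. When it exists, it is unique and is the $*$-algebra
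$$\mathcal M=T(V)/(R_+\oplus R_-).$$
It is a noetherian, Koszul, Artin–Schelter regular domain of global dimension 4. The length $\ell$, the image of $g$, is central, except in type $\mathsf D$ with $\kappa=-1$ or $\tau\in i\mathbb R$, where it anticommutes with $V$.

**Theorem 3.**

1. The following are not spinorial: $\mathsf E(\tau,\kappa,r)$ with $\tau\kappa<0$; $\mathsf C(s)$ with $s\ne-1$; and all $\mathsf H_j(t)$.
2. No Minkowski space of Hadamard type is isomorphic to a spinorial one, even as a graded algebra.
3. Types $\mathsf C$, $\mathsf H$ and $\mathsf E(-1,1,r)$ extend to quantum Poincaré groups. These are Hopf $*$-algebras on $\mathcal H\otimes\mathcal M$, containing $\mathcal H$, with $\Delta x_j=\sum_i x_i\otimes u_{ij}+1\otimes x_j$ for a hermitian basis $x_j$ of $V$.

The spaces of [AR] are of type $\mathsf D$ with $\tau$ real, $\mathsf E$ with $\tau\kappa>0$, $\mathsf J$ and $\mathsf J'$. The non-spinorial spaces are given by the following relations and their adjoints:
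$$\mathsf E:\quad \kappa\alpha\beta=\tau\beta\alpha,\quad \delta\gamma=\tau\gamma\delta+r\gamma\alpha,\quad[\alpha,\delta]=0,\quad[\beta,\gamma]=\tau(1-\kappa^{-1})\alpha\delta+r\alpha^2;$$
$$\mathsf C:\quad\alpha^2=s\delta^2,\quad\beta^2=\gamma^2,\quad\alpha\gamma=-s\beta\delta,\quad\gamma\alpha=-\delta\beta;$$
$$\mathsf H:\quad a^2=tc^2,\quad bd=db,\quad ab=da,\quad ad=ba,\quad cb=t\,dc,\quad bc=t\,cd.$$
For example, $\mathsf H_0(1)$ has a central time $b+d$ and three anticommuting hermitian space coordinates $b-d$, $a+c$, $a-c$.

**Credit for methods.** Extracting a finite-dimensional algebra from $SO(3)$ fusion rules follows Mrozinski [Mr]. Section 4 combines the graded models of Temperley–Lieb categories of Etingof and Ostrik [EO] with the biunitary connections of subfactor theory [J]. Gromada [G] earlier related real Hadamard matrices of order 4 to the compact quantum group $SO_4^{-1}$. We do not claim that our algebras are new as abstract regular algebras.

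## 2. Reduction to linear algebra

A **Lorentz datum** is a pair $(B,g)$ on a four-dimensional space with real structure, such that:

* **(a)** $B$ is a four-dimensional semisimple unital subalgebra with commutant $\bar B$;
* **(b)** $g=g^*$ is nondegenerate, $Q$ normalises $B$, $\operatorname{tr}Q\neq0$, and the form $\operatorname{tr}(aa'Q)$ is nondegenerate on $B$;
* **(c)** $\operatorname{tr}Q\cdot\operatorname{tr}(agb^th^t)=\operatorname{tr}(aQ)\operatorname{tr}(bQ^{-1})$ for all $a\in B$, $b\in\bar B$.

Data are equivalent if they differ by a real linear isomorphism and a real rescaling of $g$. For every nondegenerate hermitian $g$,
$$g=Qg^t=QgQ^t,\qquad\bar Q=Q^{-1},\qquad\operatorname{tr}Q^{-1}=\operatorname{tr}Q.$$

**Proposition 4.** A quantum Lorentz group determines a Lorentz datum up to equivalence, and (1) is the decomposition of $V\otimes V$ into $V_{0,0},V_{2,0},V_{0,2},V_{2,2}$.

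*Proof.* The invariant tensor $g$ is unique up to a scalar, and it is nondegenerate because $V$ is simple. Normalise it to be hermitian. Then $h$ is the invariant bilinear form. By Schur's lemma the real structure is unique up to a phase, which rescaling $V$ absorbs.

The coaction $a\mapsto uau^{-1}$ makes $\operatorname{End}V$ a comodule algebra, and $a\mapsto ag$ is a comodule isomorphism onto $V\otimes V$. Hence
$$\operatorname{End}V=\mathbb C\oplus L_+\oplus L_-\oplus N,\qquad L_+\cong V_{2,0},\quad L_-\cong V_{0,2},\quad N\cong L_+\otimes L_-.$$
Axiom 2 gives $L_-g=(L_+g)^*$, that is, $L_-=g\bar L_+^{\,t}h$. In particular $(1+\dim L_\pm)^2=16$.

By the fusion rules, $B_\pm=\mathbb C\oplus L_\pm$ are subalgebras. Put $B=B_+$. The nonzero functional $a\mapsto\operatorname{tr}(aQ)$ is the form $h$ applied to $ag$, so it is invariant and kills the three nontrivial summands. Thus $\operatorname{tr}Q\ne0$ and $L=L_+$.

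Put $\phi(a)=\operatorname{tr}(aQ)/\operatorname{tr}Q$. Distinct summands are orthogonal for the nondegenerate form $\phi(aa')$, so this form is nondegenerate on $B_\pm$. Since $B_-\otimes L_+\otimes B_-$ has no trivial summand,
$$\phi(bab')=\phi(a)\phi(bb')\qquad(a\in B_+,\ b,b'\in B_-).\tag{2}$$
Taking $b=1$ and using $B_-=g\bar B^th$ gives (c).

*Semisimplicity.* Choose dual bases of $B_+$ and $B_-$, with $\phi(a^ia_k)=\delta_{ik}$ and $\phi(b^jb_l)=\delta_{jl}$. The elements $z_+=\sum a_ia^i$ and $z_-=\sum b_jb^j$ are invariant, hence scalar. By (2), $a_ib_j$ and $b^ja^i$ are dual bases of $\operatorname{End}V$. In particular $N=L_+L_-$, which gives (1).

The matrix units $E_{ij}$ have dual basis $(\operatorname{tr}Q)Q^{-1}E_{ji}$. Computing the same sum in both pairs of dual bases gives
$$z_+z_-=\sum a_ib_jb^ja^i=\operatorname{tr}Q\,\operatorname{tr}Q^{-1}\ne0.$$
So $z_+^{-1}\sum a_i\otimes a^i$ is a separability idempotent, and $B_+$ is semisimple. The same holds for $B_-$. Each is therefore $M_2\otimes1$ or a full diagonal algebra, and has a four-dimensional commutant.

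*The commutant.* Contraction with $h$ gives a colinear map $V\otimes L_-\to V$, $v\cdot b=(hbg)^tv$. Through it, $L_-$ acts by the operators $\bar L$. Simplicity of $V$ gives $LV=V=\bar LV$, and shows that the operators in $\bar L$ have no common kernel.

The maps $a(v\cdot b)$ and $(av)\cdot b$ are thus nonzero elements of the one-dimensional space $\operatorname{Hom}(L_+\otimes V\otimes L_-,V)$. Hence there is $\lambda\neq0$ with $a\bar b=\lambda\bar ba$ for all $a,b\in L$.

We cannot have $LL\subset\mathbb C$: associativity would give $\phi(aa')a''=a\,\phi(a'a'')$ on the three-dimensional nondegenerate space $L$. So some product in $LL$ has the form $aa'=z+a''$ with $z\in\mathbb C$ and $0\ne a''\in L$. Moving $\bar b$ through both sides gives
$$\bar b\,\big((1-\lambda^2)z+(\lambda-\lambda^2)a''\big)=0\qquad(b\in L).$$
Thus $\lambda=1$, which proves (a).

By symmetry, $B_-=g\bar B^th$ commutes with $\bar B_-=g^tB^th^t$. Transposing and conjugating by $g$ shows that $Q\bar BQ^{-1}$ commutes with $B$. So $Q$ normalises $\bar B$, and hence $B$. ∎

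## 3. Classification of Lorentz data

**Proposition 5.** Up to equivalence, the Lorentz data are those of Theorem 1, with the same identifications, except that in type $\mathsf D$ the root-of-unity condition is replaced by $\tau/(\kappa\bar\tau)\ne-1$.

### 3.1. The equations when $B\cong M_2$

By (a) and the Skolem–Noether theorem, we may take $V$, $*$ and $B$ as in the matrix type. Equivalences are given by $T\otimes\bar T$ with $T\in SL_2(\mathbb C)$, and by real rescaling.

Since $Q$ normalises $B$, we have $Q=F\otimes G$ with $\det F=1$. The pair $(F,G)$ is unique up to a common sign. From $\bar Q=Q^{-1}$ we get $G=\epsilon\bar F^{-1}$ for a scalar $\epsilon$. From $\operatorname{tr}Q=\operatorname{tr}Q^{-1}\ne0$ we get $\epsilon=\pm1$ and $\operatorname{tr}F\ne0$.

Define $g^\Gamma_{ib,ja}=g_{ia,jb}$. On matrix units, (c) becomes
$$\sum_{a,j}g_{ia,jb}\,h_{ka,jc}=F_{ik}(G^{-1})_{bc},\qquad\text{that is,}\qquad g^\Gamma(h^\Gamma)^t=\epsilon F\otimes\bar F.\tag{3}$$
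We must solve (3) together with $g=Qg^t$. The sign $\epsilon$ and the conjugacy class of $\pm F$ are invariants, so the following cases are disjoint.

**Case 1: $F=\operatorname{diag}(q,q^{-1})$ with $q^4\ne1$.** Here
$$(Q_\alpha,Q_\beta,Q_\gamma,Q_\delta)=\epsilon\,(q/\bar q,\ |q|^2,\ |q|^{-2},\ \bar q/q),\qquad g_{xy}=Q_xg_{yx}.$$
So $g_{xy}\ne0$ requires $Q_xQ_y=1$, and $g_{xx}\ne0$ requires $Q_x=1$. It follows that $g$ is block diagonal on $\langle\alpha,\delta\rangle\oplus\langle\beta,\gamma\rangle$.

Let $\rho$ be the determinant of the first block divided by that of the second. The off-diagonal entries of (3) say
$$g_{\alpha\alpha}(g_{\beta\gamma}-\rho g_{\gamma\beta})=g_{\delta\delta}(g_{\gamma\beta}-\rho g_{\beta\gamma})=0,$$
$$g_{\beta\beta}(g_{\delta\alpha}-\rho g_{\alpha\delta})=g_{\gamma\gamma}(g_{\alpha\delta}-\rho g_{\delta\alpha})=0.$$
Suppose $g_{\beta\beta}=\overline{g_{\gamma\gamma}}\ne0$. Then $Q_\beta=1$ and $Q_\alpha=q^2$, so the first block is antidiagonal. The second line then gives $q^4=1$, a contradiction. Similarly $g_{\alpha\alpha}g_{\delta\delta}\ne0$ would give $Q_\beta=q^2$ and, by the first line, $q^4=1$.

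After exchanging $e_1,e_2$ if necessary and rescaling,
$$g=\tau\alpha\delta+\bar\tau\delta\alpha-\beta\gamma-\kappa\gamma\beta+r\alpha\alpha,\qquad q^2=\frac{\tau}{\kappa\bar\tau},\quad\epsilon=\operatorname{sgn}\kappa,$$
with $\kappa,r$ real. If $r\ne0$, then $\tau$ is real and the first equation says $\tau^2=1$. The diagonal entries of both sides of (3) are $Q_\beta,Q_\alpha,Q_\delta,Q_\gamma$, so there is no further condition. This verification also works when $q^2=1$.

An equivalence permutes the eigenlines of $F$. A diagonal $T$ only multiplies $r$ by a positive number. An antidiagonal $T$ preserves the normal form only when $r=0$, and then acts by $(\tau,\kappa)\mapsto(\bar\tau/\kappa,1/\kappa)$. We obtain $\mathsf D$ and $\mathsf E$ with $q^2\ne\pm1$.

**Case 2: $F=1$, $\epsilon=-1$.** Now $g$ is antisymmetric and hermitian, so
$$g_{ia,jb}=P_{ij}\varepsilon_{ab}-\varepsilon_{ij}\bar P_{ab},$$
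where $P$ is symmetric and $\varepsilon$ is the alternating symbol. If $P$ were degenerate, we could take $P\in\mathbb Ce_1e_1$, and $g$ would not involve $\delta$. So we may take $P\in\mathbb C^\times(e_1e_2+e_2e_1)$, and the two coordinate lines are determined by $P$. This gives $\mathsf D(\tau,-1)$ with $\tau$ imaginary, with equivalences as in Case 1.

**Case 3: $F=1$, $\epsilon=1$.** Write $g=S\eta$, where $S$ is a real self-adjoint operator on classical Minkowski space. Equivalence is conjugation by $SO_0(1,3)$ and rescaling.

The operator $S$ has a real eigenvalue. Indeed, its generalised eigenspaces for the upper half-plane span an isotropic subspace for the hermitian extension of $\eta$, and such a subspace has dimension at most one.

On symmetric tensors, $\Gamma$ fixes the traceless part and negates $\eta$. Put $m=\frac12\operatorname{tr}S$ and $m'=\frac12\operatorname{tr}S^{-1}$. Then (3) reads
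$$(S-m)(S^{-1}-m')=1,\qquad\text{or}\qquad m'S+mS^{-1}=mm'.$$
Either $mm'\ne0$ or $m=m'=0$. In the first case $S^2-mS+m/m'=0$, and $\operatorname{tr}S=2m$ forces distinct roots to have multiplicity two each. In the second case the characteristic polynomial is even. There are therefore three possibilities.

* *One eigenvalue.* After rescaling, $S=1+N$ with $N^2=0$. The image of $N$ is isotropic, so we may take $g=\eta+r\alpha\alpha$. This gives $\mathsf D(1,1)$ and $\mathsf E(1,1,\pm1)$.
* *Two double real eigenvalues.* The generalised eigenspaces are orthogonal planes. Move the timelike one to $\langle\alpha,\delta\rangle$ and scale so that $S=1$ on the spacelike one. On the timelike plane $S=\tau+N$ with $N^2=0$, and $N\ne0$ is possible only if $\tau=-1$. This gives $\mathsf D(\tau,1)$ for real $\tau\ne1$, and $\mathsf E(-1,1,\pm1)$.
* *Four distinct eigenvalues $\pm\lambda,\pm\mu$.* Then $\lambda^2,\mu^2$ are real, and the eigenspaces of $S^2$ are orthogonal real planes. Let $\lambda^2$ belong to the timelike one, and move that plane to $\langle\alpha,\delta\rangle$. Since $S$ is traceless on both planes, $g$ is diagonal. Rescaling and a diagonal $T$ give $\mathsf C(s)$ with $s=\lambda^2/\mu^2$.

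The ratios $\tau$ and $s$ are invariants. So is the sign of the semidefinite tensor $N\eta=r\alpha\alpha$, once the scale is fixed as above. Hence these data are pairwise inequivalent.

**Case 4: $F=\begin{pmatrix}1&1\\0&1\end{pmatrix}$.** The operator $\epsilon Q$ fixes $\alpha$ and sends
$$\beta\mapsto\beta-\alpha,\qquad\gamma\mapsto\gamma+\alpha,\qquad\delta\mapsto\delta+\beta-\gamma-\alpha.$$
Its Jordan type is $(3,1)$, so the solutions of $g=QgQ^t$ form a six-dimensional space. With $y=\beta+\gamma$, a basis is
$$\eta,\quad yy,\quad\alpha y,\quad y\alpha,\quad\alpha\beta-\beta\alpha,\quad\alpha\alpha.$$
By nondegeneracy we may take the coefficient of $\eta$ to be 1. The coefficient of $\delta\alpha$ in $g=Qg^t$ then gives $\epsilon=1$.

Let $n$ be the coefficient of $yy$. The last diagonal entry of (3) is $g_{\gamma\beta}h_{\gamma\beta}=(n-1)^2/(1-2n)=1$, so $n=0$. Hermiticity and $g=Qg^t$ now give
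$$g=\begin{pmatrix}r&\mu&\nu&1\\\nu&0&-1&0\\\mu&-1&0&0\\1&0&0&0\end{pmatrix},\qquad h=\begin{pmatrix}0&0&0&1\\0&0&-1&\mu\\0&-1&0&\nu\\1&\nu&\mu&-r-\mu^2-\nu^2\end{pmatrix},$$
with $r,\nu$ real and $\mu=\nu-1$. All entries of (3) hold identically except the upper right one, which says $\mu^2+3\nu^2=1$. Hence $\nu=0$ or $\nu=\frac12$.

The remaining equivalences are $T=\pm\begin{pmatrix}1&z\\0&1\end{pmatrix}$. They fix $\nu$ and add $(2\nu-1)(z+\bar z)$ to $r$. So $\nu=\frac12$ gives the inequivalent data $\mathsf J(r)$, and $\nu=0$ gives the single datum $\mathsf J'$.

### 3.2. The case $B\cong\mathbb C^4$

Choose a basis $x_1,\dots,x_4$ diagonalising $B$. By (b), $Q$ is monomial with nonzero diagonal entries, so it is diagonal. Condition (c) says $g_{ij}h_{ij}=Q_{ii}Q_{jj}^{-1}/\operatorname{tr}Q$. Thus all $g_{ij}\ne0$, and $g_{ii}=Q_{ii}g_{ii}$ forces $Q=1$. The conditions become
$$g=g^t,\qquad4g_{ij}h_{ij}=1.\tag{4}$$
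Equivalently, $g$ is symmetric and $\sum_kg_{ik}/g_{jk}=0$ for $i\ne j$.

Rescale the basis so that the first row and column consist of ones. In every other row, both the entries and their inverses sum to zero. The polynomial with these entries as roots is therefore even, so the row is a permutation of some $(1,-1,x,-x)$. Consider $g_{23},g_{24},g_{34}$.

* If none equals $-1$, then $g_{22}=g_{33}=g_{44}=-1$. The three entries are then pairwise opposite, which is impossible.
* If exactly one equals $-1$, say $g_{34}$, then rows 2 and 3 are $(1,-1,x,-x)$ and $(1,x,-x,-1)$ with $x\ne\pm1$. Their ratios sum to $x-x^{-1}\ne0$, which is also impossible.

So we may assume $g_{23}=g_{24}=-1$, and then
$$g=\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&t&-t\\1&-1&-t&t\end{pmatrix}.$$
This satisfies (4) for every $t\ne0$. With $a=x_1+x_2$, $b=x_1-x_2$, $c=x_4-x_3$, $d=-x_3-x_4$, it is the tensor in the list.

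The numbers $g_{ii}g_{jj}/g_{ij}^2$ are unchanged by rescalings. They equal $1$ on the pairs $\{1,2\},\{3,4\}$ and $t$ on the other four pairs. Hence $t$ is an invariant. The group $W$ of permutations preserving these numbers is dihedral of order 8 if $t\ne1$, and is $S_4$ if $t=1$.

Every element of $W$ lifts to a monomial map preserving $g$. Generators are $a\mapsto-a$, $c\mapsto-c$, the map
$$(a,b,c,d)\mapsto(\sqrt t\,c,\ \sqrt t\,d,\ a/\sqrt t,\ b/\sqrt t),\tag{5}$$
and, for $t=1$, the permutations of $x_2,x_3,x_4$. A lift preserving $\mathbb Cg$ is unique up to a scalar, since all $g_{ij}\ne0$.

A real structure permutes the lines $\mathbb Cx_i$ by some $\sigma$ with $\sigma^2=1$, and conjugates the numbers above. So $t$ is real, $\sigma\in W$, and $\sigma$ determines $*$ up to a phase. Two real structures are equivalent exactly when their permutations are conjugate in $W$.

The dihedral group has four such classes. The classes of $1$, $(34)$ and $(12)(34)$ give $j=0,1,2$. The fourth gives the antilinear version of (5), whose square is $\operatorname{sgn}t$. It therefore yields a real structure only for $t>0$. When $t=1$, it is conjugate to the third class. This proves Proposition 5. ∎

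## 4. Proof of Theorem 1

Let $TL(d)$ be the Temperley–Lieb category with loop value $d=-(p+p^{-1})$. We use two standard facts. Its endomorphism algebras $TL_n(d)$ are all semisimple exactly when $p^2=1$ or $p$ is not a root of unity. In that case its completion under sums and summands is the comodule category of $\mathcal O(SL_p(2))$.

Fix a Lorentz datum. Put $d_+=\operatorname{tr}F$ and $d_-=\operatorname{tr}G$ in the matrix type, and $d_\pm=2$ in the Hadamard type. Let $X,Y$ be the generators of $TL(d_+)\boxtimes TL(d_-)$. Let $\mathcal D$ be the completion of the subcategory of words of even length.

**Lemma 6.** There is a monoidal functor $\omega:\mathcal D\to\mathrm{Vec}$ with $\omega(XY)=V$. It sends the cup and cap of $XY$ to $g$ and $h$, and the four minimal idempotents of $\operatorname{End}((XY)^2)$ to the projections of (1).

*Proof.* To define a monoidal functor on $TL(d_+)\boxtimes TL(d_-)$, it suffices to give self-dual objects $X,Y$ with these loop values, and an isomorphism $\theta:XY\to YX$ through which cups and caps slide. Iterating $\theta$ then gives the monoidal structure. By the zigzag identities, the sliding conditions amount to
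$$\rho_X(\theta)=\rho_Y(\theta)=\theta^{-1},\tag{6}$$
where the invertible rotation operators are
$$\rho_X(\theta)=(1\otimes1\otimes\cap_X)(1\otimes\theta\otimes1)(\cup_X\otimes1\otimes1),$$
$$\rho_Y(\theta)=(\cap_Y\otimes1\otimes1)(1\otimes\theta\otimes1)(1\otimes1\otimes\cup_Y).$$
We work in $I\times I$-graded vector spaces, with tensor product given by matrix multiplication.

*Matrix type.* Take $I=\{0,1\}$. The only nonzero components of $X,Y$ are the two-dimensional spaces $X_{01},X_{10},Y_{10},Y_{01}$, with bases $e_i,e^i,f_a,f^a$ respectively. Summing over repeated indices, set
$$\cup_X=e_ie^i+(F^{-1})_{ik}e^ke_i,\qquad\cap_X(e^ie_k)=\delta_{ik},\qquad\cap_X(e_ie^k)=F_{ki},$$
$$\cup_Y=f_af^a+(G^{-1})_{ac}f^cf_a,\qquad\cap_Y(f^af_c)=\delta_{ac},\qquad\cap_Y(f_af^c)=G_{ca}.$$
The zigzag identities hold. The loop values are $d_\pm$ at both vertices, because $\det F=\det G=1$.

Identify $(XY)_{00}$ with $V$ and define $\theta_0(e_if_a)=h_{ia,jb}f^be^j$. Then
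$$\rho_X(\theta_0)(f_ae_k)=(F^{-1})_{il}h_{ia,kb}\,e^lf^b,\qquad\rho_Y(\theta_0)(f_ae_k)=G_{ca}h_{kb,lc}\,e^lf^b,$$
$$\rho_X^{-1}(\theta_0^{-1})(e^lf^b)=(F^{-1})_{mn}g_{nb,ld}\,f_de_m,\qquad\rho_Y^{-1}(\theta_0^{-1})(e^lf^b)=G_{bc}g_{ld,mc}\,f_de_m.$$
The first two maps agree because $h^t=hQ$. The last two agree because $g=Qg^t$; call this map $\theta_1$. Composing the second formula with the third gives the identity, by (3). Hence $\theta=\theta_0\oplus\theta_1$ satisfies (6).

*Hadamard type.* Take $I=\{0,1,2,3,4\}$. For $i\ne0$, let $X_{0i},X_{i0},Y_{i0},Y_{0i}$ be the lines spanned by $e_i,e^i,f_i,f^i$. Use the same cups and caps, with the scalar $4\times4$ matrices $F=\frac12$ and $G=2$. All loops equal 2.

Put $x_i=e_if_i$ and $\theta_0(x_i)=\sum_jh_{ij}f^je^j$. Since $g$ is symmetric, both rotations of $\theta_0$ are $f_ie_k\mapsto2h_{ik}e^if^k$, and both inverse rotations of $\theta_0^{-1}$ are $e^if^k\mapsto2g_{ik}f_ie_k$ (no sums). These maps are mutually inverse by (4), so (6) holds again.

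In both types, even words have no components between $0$ and $I\setminus\{0\}$. Taking the $(0,0)$ component is therefore a monoidal functor $\omega$ on $\mathcal D$.

By the formula for $\theta_0$, the nested cups give $g$, so the nested caps give $h$. Inserting a $Y$-cup in $XX$ gives the subspace $(B\otimes1)g$. Inserting an $X$-cup in $YY$ gives $(1\otimes\bar B)g$, by $g=Qg^t$. Their intersections with $\ker h$ are $R_+$ and $R_-$.

Finally, by the zigzag identities, $1\otimes h\otimes1$ maps $R_+\otimes R_-$ isomorphically onto the image of the fourth idempotent. That image is therefore $(L\otimes\bar L)g$. ∎

The morphisms between powers of $XY$ are generated by the cup, the cap and these four idempotents. Indeed, $\operatorname{End}((XY)^n)=TL_n(d_+)\otimes TL_n(d_-)$ is generated by operators on adjacent factors. Since $d_+d_-\ne0$, every other morphism is an endomorphism composed with cups or caps.

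**Existence.** For a datum in the list of Theorem 1, $\mathcal D$ is semisimple with the required fusion rules. By Tannaka reconstruction [Sch], $\omega$ identifies $\mathcal D$ with the comodules over a Hopf algebra. That algebra is generated by the coefficients of $V$, subject to the relations that the generating morphisms are intertwiners. So it is $\mathcal U(B,g)$.

Conjugation fixes $V$ and exchanges $V_{2,0}$ with $V_{0,2}$. These three classes generate the fusion ring, so axiom 2 holds and all dimensions are classical. Thus $\mathcal U(B,g)$ is a quantum Lorentz group with datum $(B,g)$.

**Completeness.** Let $\mathcal H$ be a quantum Lorentz group with datum $(B,g)$. Proposition 4 and Lemma 6 give a Hopf $*$-morphism $\pi:\mathcal U(B,g)\to\mathcal H$, and homomorphisms
$$TL_n(d_+)\otimes TL_n(d_-)\longrightarrow\operatorname{End}_{\mathcal H}(V^{\otimes n}).\tag{7}$$
By the fusion rules, both sides have the same dimension, the square of the $n$th Catalan number.

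In type $\mathsf D$, the map (7) is injective. To see this, view it on $\omega(X^nY^n)$, where it is a tensor product of one representation of each factor. Since $F,G$ are diagonal, we can label the bases by arrows so that every cup is a combination of $\uparrow\downarrow$ and $\downarrow\uparrow$ with nonzero coefficients. Bend each diagram into a union of cups. The lexicographically first word of the resulting vector is the bracket word of the diagram. These vectors are therefore independent, and each factor acts faithfully.

So in type $\mathsf D$ the map (7) is bijective, and every $TL_n(d_+)$ is semisimple. This excludes the roots of unity, and $(B,g)$ is in the list of Theorem 1.

Now $\mathcal U(B,g)$ and $\mathcal H$ have the same fusion rules. By dimension count they have the same intertwiners between powers of $V$. Thus $\pi$ induces an equivalence of comodule categories, and is an isomorphism. The isomorphism statement follows from Propositions 4 and 5. ∎

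## 5. Proof of Theorem 2

The only six-dimensional subcomodule of $V\otimes V$ is $R=R_+\oplus R_-$, as observed in the spinorial case in [Z]. So every quantum Minkowski space is a quotient of $\mathcal M=T(V)/(R)$. This algebra is the image under $\omega$ of a graded algebra defined in $\mathcal D$.

Choose $q_1,q_2$ with $q_1+q_1^{-1}=-d_+$ and $q_2+q_2^{-1}=-d_-$. The category $\mathcal D$ also has the standard fibre functor coming from $SL_{q_1}(2)\times SL_{q_2}(2)$. It gives an algebra $\mathcal M^0$ with the same graded dimensions as $\mathcal M$. This algebra has generators $w,x,y,z$ and relations
$$wx=q_2xw,\qquad yz=q_2zy,\qquad wy=q_1yw,\qquad xz=q_1zx,$$
$$\ell_1:=wz-q_2xy=q_1^{-1}(q_2zw-yx),\qquad\ell_2:=wz-q_1yx=q_2^{-1}(q_1zw-xy).$$
Its length is $\ell=(1+q_1^2)\ell_1=(1+q_2^2)\ell_2$.

**Size and uniqueness.** Since $q_2^2\ne-1$, the last two relations express $zw$ and $yx$ through $wz$ and $xy$. So the ordered monomials $w^ix^jy^kz^l$ span, and $\dim\mathcal M_n\le\binom{n+3}3$. A quantum Minkowski space must therefore equal $\mathcal M$.

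We have $\ell_1w=w(zw-q_1^{-1}xy)=(q_2/q_1)\,w\ell_2$, and symmetrically with the indices exchanged. Hence
$$d_-\,\ell w=d_+\,w\ell,\qquad d_+\,\ell w=d_-\,w\ell.\tag{8}$$
If $d_+^2\ne d_-^2$, then $w^2z-q_2wxy=0$. So $\dim\mathcal M_3<20$, and no Minkowski space exists.

Otherwise $d_-=\chi d_+$ with $\chi=\pm1$, and we may take $q_1=p$, $q_2=\chi p$. The last two relations become
$$yx=\chi xy,\qquad zw=\chi wz-(p-p^{-1})xy.$$
Thus $\mathcal M^0$ is an Ore extension of the skew polynomial ring in $w,x,y$. The automorphism multiplies $w,x,y$ by $\chi,p^{-1},\chi p^{-1}$. The skew derivation kills $x,y$ and sends $w$ to $-(p-p^{-1})xy$. It respects the relations because $xyx=\chi x^2y$ and $xy^2=\chi yxy$. So $\mathcal M^0$ has a PBW basis, and is Koszul and Artin–Schelter regular of dimension 4.

In the matrix type $d_-=\epsilon\bar d_+$, so the condition is $d_+^2\in\mathbb R$. This can fail only in type $\mathsf D$, where it means $|\kappa|=1$ or $\tau^2\in\mathbb R$.

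**The length.** The map $v\mapsto\ell v-\chi v\ell$ comes from a morphism of $\mathcal D$ with simple source. By (8) it kills $w$, so it vanishes, in $\mathcal M$ as well as in $\mathcal M^0$. From $\chi=\epsilon\bar d_+/d_+$ and $q^2=\tau/(\kappa\bar\tau)$, one finds $\chi=-1$ exactly in the stated cases.

**Koszulity and regularity.** The Koszul complex is defined in $\mathcal D$, and both fibre functors are exact and faithful. So $\mathcal M$ is Koszul of global dimension 4.

A Koszul algebra of finite global dimension is Artin–Schelter Gorenstein exactly when its quadratic dual is Frobenius [Sm]. The dual is also defined in $\mathcal D$, and nondegeneracy of its multiplication pairings into degree 4 does not depend on the fibre functor. So $\mathcal M$ is regular.

**The noetherian property.** In type $\mathsf D$ the relations are
$$\kappa\alpha\beta=\bar\tau\beta\alpha,\qquad\delta\gamma=\tau\gamma\delta,\qquad\alpha\delta-\kappa^{-1}\delta\alpha=\tau^{-1}\beta\gamma-\bar\tau^{-1}\gamma\beta,$$
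and their adjoints. If $\bar\tau=\pm\tau$, they imply $\delta\alpha=\pm\alpha\delta$. If $\kappa=\pm1$, they imply $\gamma\beta=\pm\beta\gamma$. In either case two generators are normal, and the quotient by them is a quotient of a quantum plane. A connected graded algebra is noetherian if its quotient by a homogeneous normal element of positive degree is noetherian [ATV1, Lemma 8.2]. So $\mathcal M$ is noetherian.

In types $\mathsf E,\mathsf J,\mathsf J'$, give $\alpha,\beta,\gamma,\delta$ filtration degrees $1,2,2,3$. The leading terms of the relations are those of $\mathsf D(\tau,\kappa)$ in type $\mathsf E$, and those of $\mathsf D(1,1)$ otherwise. So the associated graded algebra is noetherian, and hence so is $\mathcal M$.

In types $\mathsf C$ and $\mathsf H$, split the generators into the pairs $\{\alpha,\delta\},\{\beta,\gamma\}$, respectively $\{a,c\},\{b,d\}$. Consider the eight words of length two whose letters lie in one pair. Words from the same pair commute. Indeed, either the two letters commute, or their squares are proportional and so commute with both letters.

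A letter passes through a letter of the other pair at the cost of a nonzero scalar and fixed involutions of the two pairs. Hence length-two words from different pairs commute up to nonzero scalars. The eight words thus generate a quotient of a skew polynomial ring. Over this subalgebra, $\mathcal M$ is generated on either side by words of length at most two. So $\mathcal M$ is noetherian.

Finally, a noetherian regular algebra of global and Gelfand–Kirillov dimension 4 is a domain [ATV2, Theorem 3.9]. ∎

## 6. Proof of Theorem 3

**Part 1.** Suppose $V=U\otimes\bar U$ comes from a group of [WZ]. Then there are a nondegenerate invariant $E\in U\otimes U$ and a comodule isomorphism $Z:U\otimes\bar U\to\bar U\otimes U$. The subalgebra $\operatorname{End}U\otimes1$ is a four-dimensional subcomodule, so it is $B_+$ or $B_-$. This excludes the Hadamard type, where both are commutative.

In the matrix type, replacing $U$ by $\bar U$ if necessary, we may assume this subalgebra is $B$. Choose a basis of $U$ putting $g$ in normal form. Uniqueness of the invariant functional on $B$ gives $E(E^t)^{-1}=\pm F$.

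The tensor $\tilde E=\bar E^t$ is invariant in $\bar U\otimes\bar U$. Write $Z(e_i\bar e_a)=Z_{ia}^{ck}\bar e_ce_k$. Uniqueness of invariants gives
$$g_{lc,kd}\propto E_{li}Z_{ia}^{ck}\tilde E_{ad},\qquad h_{ia,jb}\propto Z_{ia}^{ck}(E^{-1})_{kj}(\tilde E^{-1})_{cb}.$$
Eliminating $Z$ yields the necessary condition
$$g^\Gamma\propto(E\otimes\bar E)\,h\,(E\otimes\bar E^t).\tag{9}$$

In type $\mathsf E$ with $\kappa\ne1$, the matrix $E$ must be antidiagonal. Normalise it so that $E_{21}=1$ and $E_{12}=e$, where $e^2=1/\kappa$. The $(\alpha,\alpha)$ and $(\alpha,\delta)$ entries of (9) give $(r,-1)\propto(-r\bar e,\tau e)$. Hence $\tau=\bar e/e=\operatorname{sgn}\kappa$.

In types $\mathsf C(s)$ and $\mathsf E(-1,1,r)$ we have $F=1$, so $E^t=\pm E$. We also have $g^\Gamma=g$. Condition (9) then says that the matrices $g$ and $h$ define equivalent data. But $h$ defines $\mathsf C(1/s)$, respectively $\mathsf E(-1,1,-r)$. By Proposition 5, only $\mathsf C(-1)$ can satisfy this condition.

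**Part 2.** In type $\mathsf H$, the space $R$ is spanned by three symmetric and three antisymmetric tensors. This property is $GL(V)$-invariant and closed in the Grassmannian. We check that it fails in every matrix type.

In type $\mathsf D$, stability of $R$ under the flip forces $\tau=\pm1$ and $\kappa=1$. The space of antisymmetric relations then has dimension six or two. The relation spaces of $\mathsf E,\mathsf J,\mathsf J'$ degenerate to ones of type $\mathsf D$ under rescaling of the generators, as in §5, so they fail too. In type $\mathsf C$, the flip of $\gamma\alpha+\delta\beta$ is not a relation, since $s\ne1$.

**Part 3.** In these types $d_+=d_-=2$. Replacing $(F,G)$ by $(-F,-G)$ in Lemma 6 identifies the comodule category of $\mathcal H$ with $\operatorname{Rep}SO(4,\mathbb C)$. Its symmetry on $V\otimes V$ is $\hat R=1-2P$, where $P$ is the invariant projection onto $R$.

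So $\mathcal M$ is the symmetric algebra of $V$ in this category, and is a Hopf algebra there with $V$ primitive. Its bosonisation [Ma, §9.4] is an ordinary Hopf algebra on $\mathcal H\otimes\mathcal M$ with the stated coproduct. It is presented by the relations of $\mathcal H$, those of $\mathcal M$, and
$$x_ju_{kl}=u_{km}x_n\hat R_{mn,jl}.\tag{10}$$

It remains to show that (10) is compatible with self-adjoint generators. Since $*$ commutes with $P$, we have $\overline{\hat R_{mn,jl}}=\hat R_{nm,lj}$. The adjoint of (10) is therefore $u_{kl}x_j=x_nu_{km}\hat R_{nm,lj}$. This follows from (10) and $\hat R^2=1$. The coproduct is a $*$-map on the generators, so we obtain a Hopf $*$-algebra. ∎

The groups of [PW] are by definition built on those of [WZ]. By Part 1, the quantum Poincaré groups just constructed lie outside their classification, with the possible exception of $\mathsf C(-1)$.
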